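# Bit reversal, revivals and half-scarred states of the quantum baker's map

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a transform that solves the quantum baker's map on $K$ qubits, $N=2^K$, for wave packets on the period-2 orbit. It combines the ordinary Fourier transform with a digit-reversed one. We prove that such packets revive after every $2K$ steps, with profile changed by this transform and with an error that is a negative power of $N$, up to times of order $\log^2N$. This gives polynomially many orthonormal approximate eigenstates of width $O(1/\log^2N)$ that do not equidistribute. At any slightly larger width there are states whose classical limit is exactly half on the orbit and half uniform. The weight one half is optimal, and the upper bound also holds for exact eigenstates, including the Thue-Morse state.

## I. Introduction

For $N=2^K$ the eigenstates of the quantum baker's map are far from random. Lakshminarayan and Meenakshisundaram [1,2] found numerically that many of them have few significant components in a basis built from the Hadamard transform, the cyclic shift and its symmetries. They proposed that one of them, the Thue-Morse state, has a non-uniform classical limit peaked on the period-2 orbit. Ermann and Saraceno improved the basis using a solvable approximation to the map, which has period $4K$ [3], and also built bases from periodic orbits [4]. Anomalous behaviour of the map had been reported earlier in [5].

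The evidence for these bases is numerical, and no error bound vanishing as $N\to\infty$ is given. The rigorous results concern typical states: almost all eigenstates equidistribute [6], even within spectral windows of any size $\gg1/\log N$ [7].

Half-scarred eigenstates are known for cat maps of short quantum period [8] and for the Walsh model of the baker's map [9]. In both cases the propagator is exactly periodic. On surfaces, scarred approximate eigenstates have been constructed with width $\epsilon/\log(1/\hbar)$ [10,11]. Brooks conjectures that on hyperbolic surfaces width $o(1/\log(1/\hbar))$ forces equidistribution [10].

Here we show that the usual quantum baker's map has a revival that becomes exact as $N\to\infty$, and we use it to go below that logarithmic width. To our knowledge this is the first proof of non-uniform classical limits for this map at width $o(1/\log N)$. The states we construct are approximate eigenstates. We do not prove that exact eigenstates fail to equidistribute.

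We first fix the setting. The classical map sends $(q,p)$ to $(2q-a,(p+a)/2)$, where $a=\lfloor2q\rfloor$. Its period-2 orbit is $O=\{(\frac13,\frac23),(\frac23,\frac13)\}$, and $\delta_O$ is the uniform probability measure on $O$. Write $e(t)=e^{2\pi it}$, and let $d(t)$ be the distance from $t$ to $\mathbb Z$. The sites are $x=n+\frac12$, $0\le n<N$. The quantum map [12] is
$$B=G_N^{-1}(1\otimes G_{N/2}),\qquad (G_N)_{yx}=N^{-1/2}e(-xy/N).$$

Put $G=G_N$. The position and momentum operators are $q=x/N$ and $p=G^{-1}qG$, so $e(p)$ is the antiperiodic translation by one site. Parity $R:x\mapsto N-x$ commutes with $B$, and $G^2=-R$. Time reversal $\Theta\psi=\overline{G\psi}$ commutes with $R$ and satisfies $\Theta^2=1$, $\Theta B\Theta=B^{-1}$. Inner products are antilinear on the left.

The *width* of a unit vector is $\min_\theta\|(B-e^{i\theta})\psi\|$. A sequence of unit vectors has *limit measure* $\mu$ on the torus if, for all integers $k,k'$,
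$$\langle\psi,e(kq)e(k'p)\psi\rangle\to\int e(kq+k'p)\,d\mu .$$

For comparison, the normalized Thue-Morse sequence $\mathsf t$, the best-known vector in the basis of [1], has width at least $\frac16-o(1)$. Indeed $\langle\mathsf t,\cos(2\pi p)\mathsf t\rangle$ tends to the nearest-neighbour correlation $-\frac13$ of that sequence. The same expectation in $B\mathsf t$ is zero, since the two halves of $GB\mathsf t$ agree up to sign.

Throughout, $N=2^K=\kappa4^m$ with $m=\lfloor K/2\rfloor$ and $\kappa\in\{1,2\}$. Constants $C$ are absolute unless stated otherwise.

## II. A transform for wave packets on the period-2 orbit

Parity composed with the classical map fixes $(\frac13,\frac23)$ and stretches $q$ by $-2$, so we work in base $-2$. Almost every real number has a unique expansion $\xi=\sum_jb_j(-2)^j$, with $b_j\in\{0,1\}$ and $b_j=0$ for large $j$.

Let $\Omega=[-\frac23,\frac13]$. Fixing the digits with $j\ge-L$ fixes a *cell of level $L$*, which is an interval $(-2)^{-L}(\nu+\Omega)$ with $\nu\in\mathbb Z$. Let $V_L\subset L^2(\mathbb R)$ consist of the functions that are constant on these cells and vanish outside $\Omega_L=(-2)^{L+\kappa-1}\Omega$. It has dimension $\kappa4^L$. With $\Pi_L$ the projector onto $V_L$ and $\Pi_{-1}=0$, set
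$$\|f\|_*^2=\sum_{L\ge0}2^{L/2}\|(\Pi_L-\Pi_{L-1})f\|^2 .$$
Then $\|(1-\Pi_L)f\|\le2^{-L/4}\|f\|_*$, and $\|f\|_*\le2^{L/4}\|f\|$ on $V_L$.

Digit reversal, $\rho(\xi)=\sum_jb_j(-2)^{-1-j}$, is a measure-preserving identification of $\mathbb R$ with the 2-adic numbers, up to null sets. It is a base $-2$ version of Monna's map [13]. Define the unitary operators
$$Ff(\xi)=\kappa^{-1/2}\!\int e(\xi\xi'/\kappa)f(\xi')\,d\xi',\qquad Wf(\xi)=\kappa^{-1/2}\!\int e\big(\kappa\rho(\xi)\rho(\xi')\big)f(\xi')\,d\xi',$$
where $e$ of a 2-adic number means $e$ of its fractional part.

The 2-adic Fourier transform $W$ preserves each $V_L$. In the basis of normalized cell indicators its matrix is $(\kappa4^L)^{-1/2}e(\kappa\rho\rho')$, with $\rho$ summed over $j\ge-L$. This is a discrete Fourier transform with reversed digits. The transform we need is
$$M=F^{-1}W .$$
It depends on $K$ only through $\kappa$.

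The substitution $q=\frac13-(-2)^{m-K}\xi$ maps $\Omega_m$ onto $[0,1]$, and maps its cells of level $m$ onto the intervals $[n/N,(n+1)/N]$. Let $f_n$ be the coefficient of $f$ on the normalized indicator of the $n$-th cell, and put
$$(Jf)(x)=e(2x/3)f_n,\qquad x=n+\tfrac12 .$$
This is a wave packet at $(\frac13,\frac23)$ with profile $f$. The map $J$ is a contraction and is isometric on $V_m$. For $f\in V_{m-\Delta}$, the coefficient $f_n$ vanishes unless the first $\Delta$ binary digits of $n$ are $0101\ldots$, and it does not depend on the last $\Delta$ digits.

**Theorem 1.** *Let $\zeta=\exp\big(i\pi(-1)^K/9\big)$. There is an absolute constant $A$ such that, for all $K\ge2$, all integers $k$ and all $f$,*
$$\big\|B^{2Kk}Jf-(\zeta R)^kJM^kf\big\|\le A^{|k|}N^{-1/64}\|f\|_* .$$

The estimate is effective for $|k|$ up to a fixed multiple of $K$, hence for times of order $K^2$. As an example, take $K$ even and $f=1_\Omega$, so that $Wf=f$. Then
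$$\langle RJf,B^{2K}Jf\rangle\to e^{i\pi/9}\iint_{\Omega\times\Omega}e(-\xi\xi')\,d\xi\,d\xi' .$$
The integral has real part at least $1-2\pi^2/81>3/4$.

To prove the theorem we follow the packet for $K$ steps, after which it is a comb of plane waves. Time reversal maps such combs to one another, and this supplies the remaining $K$ steps.

### A. Plane waves and bit reversal

For a binary word $w$ of length at most $K$, let $E(w,P)$ be the normalized restriction of $e(Px)$ to the sites whose index $n$ begins with $w$. Write $E(P)$ when $w$ is empty.

**Lemma 1.** *If $0<P<1$, $a\in\{0,1\}$ and the word $aw$ has length $\ell$, then*
$$\Big\|BE(aw,P)-e(aNP/2)\,E\big(w,\tfrac{P+a}2\big)\Big\|^2\le\frac{2^\ell}{\pi N\,d(P)} .$$

*Proof.* Let the support of $E(aw,P)$ be the sites in $(aN/2+u,\,aN/2+v)$, with $u,v$ integers. Put $\tau=(P+a)/2-y/N$. Applying $G$ to the second vector and summing a geometric series gives
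$$\Phi(y)=\frac{2^{(\ell-1)/2}}{N}\,e(aNP/2)\,\frac{e(2v\tau)-e(2u\tau)}{2i\sin\pi\tau}.$$
The same summation shows that $GBE(aw,P)$ equals $\Phi(y)/\cos\pi\tau$ on the half $aN/2<y<(a+1)N/2$, and vanishes on the other half.

On that half, $\tau\in(\frac{P-1}2,\frac P2)$. Since $1-\cos\pi\tau\le|\sin\pi\tau|$, the squared difference is at most $2^{\ell-1}N^{-2}\sec^2\pi\tau$. On the other half, $\tau\in(\frac P2,\frac{P+1}2)$ modulo 1, and the squared difference is at most $2^{\ell-1}N^{-2}\csc^2\pi\tau$.

Both functions are convex, so the midpoint sums are at most $N$ times the integrals. Each integral equals $2/(\pi\sin\pi P)$. Finally $\sin\pi P\ge2d(P)$. ∎

Let $\bar n$ be the bit reversal of $n$, and define a unitary operator by
$$\Gamma|n\rangle=e(-1/3)\,E(P_n),\qquad P_n=(\bar n+\tfrac23)/N .$$
It is an analogue, at time $K$, of the semiquantum propagators of [14]. Let $Df(\xi)=2^{-1/2}f(-\xi/2)$ and $\lambda=-e(N/3)$.

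**Lemma 2.** *For $f\in V_L$ and integers $t$ with $L+|t|\le m$,*
$$\|B^tJf-(\lambda R)^tJD^tf\|+\|(B^K-\Gamma)JD^tf\|\le CK\,2^L\,2^{-(m-L-|t|)/2}\|f\| .$$

*Proof.* By Cauchy-Schwarz it suffices to treat the normalized indicator of one cell, without the factor $2^L$. Then $JD^tf=E(w,\frac23)$, where $w$ has length $\ell=K-m+L-t$.

Lemma 1 sends $E(0w',\frac23)$ to $E(w',\frac13)$. Also $RE(w',\frac13)=\lambda E(w'',\frac23)$, where $w''$ is the complement of $w'$. The combined change of support, $q\mapsto1-2q$, is $\xi\mapsto-2\xi$. The errors of the successive steps form a geometric series, and this bounds the first term.

For the second term, apply Lemma 1 $K$ times. Once the word is exhausted, use $E(P)=2^{-1/2}(E(0,P)+E(1,P))$ before each step. After the digits $a_1,\dots,a_j$ have been read, the momentum is
$$p_j=2^{-j}\Big(\tfrac23+\sum_{i\le j}a_i2^{i-1}\Big),\qquad d(p_j)\ge2^{-j}/3 .$$
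For $j<K$, the next step contributes the phase $e(a_{j+1}Np_j/2)=e(\frac23a_{j+1}2^{K-1-j})$. The product of these phases is $e(2n/3)$, where $n$ has digits $a_1\ldots a_K$, and the final momentum is $P_n$. The resulting vector is therefore $\Gamma E(w,\frac23)$.

A step with $j<\ell$ has error at most $(2^\ell/N)^{1/2}$. For $j\ge\ell$ there are $s=2^{j-\ell}$ plane waves, with coefficients of modulus $s^{-1/2}$ and momenta $(p_\ell+i)/s$, $0\le i<s$. The error of such a step is at most
$$C(Ns)^{-1/2}\sum_id\Big(\frac{p_\ell+i}s\Big)^{-1/2}\le CN^{-1/2}\big(2^{\ell/2}+s^{1/2}\big).$$
The total is at most $CK2^{-\min(\ell,K-\ell)/2}$, and $\min(\ell,K-\ell)\ge m-L-|t|$. ∎

We shall also need the location of the momenta in the comb $\Gamma Jf=\sum_nf_ne(2n/3)E(P_n)$. Consider the integer whose $\Delta$ digits, read from the least significant, are $0,1,0,1,\ldots$. Adding $\frac23$ to it gives $2^{\Delta+1}/3$ for even $\Delta$ and $2^\Delta/3$ for odd $\Delta$. Hence, for $f\in V_{m-\Delta}$,
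$$f_n\ne0\ \Longrightarrow\ NP_n\in2^\Delta\big(\mathbb Z\pm\tfrac13\big),\tag{1}$$
with a sign that depends only on $\Delta$.

### B. Time reversal of packets and combs

**Lemma 3.** *There are phases $\alpha,\beta$ with $\beta\bar\alpha=\zeta$ such that, for $f,g\in V_L$ and $L\le m$,*
$$\Big|\langle R\Theta Jf,Jg\rangle-\alpha\!\int gFf\Big|+\Big|\langle\Theta\Gamma Jf,\Gamma Jg\rangle-\beta\!\int gWf\Big|\le C4^LN^{-1/2}\|f\|\|g\| .$$

*Proof.* Put $\sigma=(-1)^{K-1}$, so that $x=N/3+\sigma(-2)^m\xi$.

*Packets.* Since $RG=-G^{-1}$,
$$\langle R\Theta Jf,Jg\rangle=-N^{-1/2}\sum_{n,n'}f_ng_{n'}\,e\Big(\tfrac23(x+x')+\frac{xx'}N\Big).$$
The argument of $e$ equals $x+x'-N/9+\xi\xi'/\kappa$, where $\xi,\xi'$ are the centres of the cells, and $x+x'$ is an integer. So this is $\alpha=-e(-N/9)$ times the midpoint sum for $\int gFf$. The kernel has gradient $O(2^L)$ on $\Omega_L\times\Omega_L$, the cells have length $2^{-m}$, and $\|f\|_1\le C2^{L/2}\|f\|$. This gives the first estimate.

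*Combs.* We claim that for $P,P'\in(0,1)$ with $z=NP\notin\mathbb Z+\frac12$,
$$N^{1/2}\langle\Theta E(P'),E(P)\rangle=e(NPP')+O\Big(\frac1{N\,d(P)\,d(P')}\Big).\tag{2}$$
Summing over $x$, the left side is
$$\frac{1+e(z)}{2i}\sum_{0<y<N}\frac{e(P'y)}{N\sin(\pi(y-z)/N)} .$$
The antiperiodic Fourier series of $P'\mapsto e(zP')$ on $(0,1)$ reads
$$e(zP')=\frac{1+e(z)}{2i}\sum_{y\in\mathbb Z+1/2}\frac{e(P'y)}{\pi(y-z)} .$$
The difference of the two coefficient sequences is $O(1/(Nd(P)))$. It is monotone on each of the ranges $y<0$, $0<y<N$ and $y>N$, because $1/\sin t-1/t$ increases on $(-\pi,\pi)$. Partial sums of $e(P'y)$ are bounded by $1/(2d(P'))$, so summation by parts proves (2).

By (1) with $\Delta=m-L$, the sum of $d(P_n)^{-2}$ over the relevant $n$ is at most $CN4^L$. Thus (2) and Cauchy-Schwarz give, within the stated error,
$$\langle\Theta\Gamma Jf,\Gamma Jg\rangle\approx N^{-1/2}\sum_{n,n'}f_ng_{n'}\,e\big(\tfrac23(n+n')+NP_nP_{n'}\big).\tag{3}$$

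It remains to evaluate the phase. Let the cell of $n$ be $(-2)^{-m}(\nu+\Omega)$, and write
$$\nu=\sum_{i=0}^{K-1}c_i(-2)^i,\qquad \nu^*=\sum_{i=0}^{K-1}c_i(-2)^{K-1-i},\qquad c_i\in\{0,1\}.$$
Then $n=n_*+\sigma\nu$, where $n_*=\lfloor N/3\rfloor$. Digit $i$ of $n_*$ is 0 exactly when $\sigma(-1)^i=1$. Adding $\sigma\nu$ therefore flips the digits with $c_i=1$ and causes no carries. After bit reversal this gives
$$NP_n=NP_*+\nu^*,\qquad P_*=\frac2{3\kappa}\equiv\frac\sigma3\pmod1 .$$

Since $-2\equiv1\pmod3$, we have $\nu^*\equiv\nu\pmod3$. The terms in (3) that are linear in $\nu$ and $\nu^*$ add up, modulo 1, to $\sigma(2\nu+\nu^*)/3$, which is an integer. The same holds for the primed variables. This cancellation is what singles out the period-2 orbit.

What remains of the phase is $\beta\,e(\nu^*\nu'^*/N)$, with $\beta=e(4n_*/3+NP_*^2)$. Now $N^{-1/2}e(\nu^*\nu'^*/N)$ is the matrix of $W$ on $V_m$, so (3) equals $\beta\int gWf$.

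For even $K$, $n_*=(N-1)/3$ and $\beta\bar\alpha=-e(-4/9)=e(1/18)$. For odd $K$, $n_*=(N-2)/3$ and $\beta\bar\alpha=-e(-5/9)=e(-1/18)$. ∎

### C. Repeated revivals

To iterate, we need to control how far $M$ can spread a profile.

**Lemma 4.** *The operators $F^{\pm1}$, $W^{\pm1}$ and complex conjugation are bounded in the norm $\|\cdot\|_*$.*

*Proof.* The operators $W^{\pm1}$ and conjugation commute with every $\Pi_L$. For $F$, take $f\in V_L$ and $L'\ge L$.

Because $f$ is a step function, $|Ff(\xi)|$ is $\kappa^{-1/2}2^{-L/2}|\operatorname{sinc}(\pi\xi/(\kappa2^L))|$ times a function of period $\kappa2^L$ and mean square $\|f\|^2$. Hence the squared norm of $Ff$ outside $\Omega_{L'}$ is at most $C2^{L-L'}\|f\|^2$.

The support of $f$ gives $\|(Ff)'\|\le C2^L\|f\|$. By Poincaré's inequality, averaging $Ff$ over the cells of level $L'$ changes it by at most $C2^{L-L'}\|f\|$. Therefore
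$$\|(1-\Pi_{L'})F^{\pm1}\Pi_L\|\le C2^{-(L'-L)/2}.$$
Taking adjoints as well, the block of $F^{\pm1}$ between $\Pi_L-\Pi_{L-1}$ and $\Pi_{L'}-\Pi_{L'-1}$ has norm at most $C2^{-|L-L'|/2}$. After inserting the weights $2^{(L'-L)/4}$, the rows and columns are still uniformly summable, and Schur's test applies. ∎

*Proof of Theorem 1.* Write $X\simeq Y$ if $\|Xf-Yf\|\le CN^{-1/64}\|f\|_*$ for all $f$. Take $L=\lfloor K/8\rfloor$. Replacing $f$ by $\Pi_Lf$ costs $CN^{-1/32}\|f\|_*$. Lemma 2 with $t=0$ then gives $B^KJ\simeq\Gamma J$. Similarly, Lemma 3 extends to all $f,g$ with error $CN^{-1/32}\|f\|_*\|g\|_*$.

Let $\theta_Ff=\overline{Ff}$ and $\theta_Wf=\overline{Wf}$. Choosing $g=\theta_Ff$ and using Lemma 4,
$$\|R\Theta Jf-\bar\alpha J\theta_Ff\|^2\le2\|f\|^2-2\operatorname{Re}\big(\bar\alpha\langle R\Theta Jf,J\theta_Ff\rangle\big)\le CN^{-1/32}\|f\|_*^2 .$$
So $R\Theta J\simeq\bar\alpha J\theta_F$. In the same way, $\Theta\Gamma J\simeq\bar\beta\,\Gamma J\theta_W$. Since $\Theta$ is antilinear,
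$$B^{2K}J\simeq B^K\Gamma J=\Theta B^{-K}\Theta\Gamma J\simeq\beta\,\Theta B^{-K}\Gamma J\theta_W\simeq\beta\,\Theta J\theta_W\simeq\beta\bar\alpha\,RJ\theta_F\theta_W .$$
Here $\theta_F\theta_W=F^{-1}W=M$, which proves the case $k=1$. For general $k$, add the errors for the profiles $M^jf$, using $\|M^jf\|_*\le C^{|j|}\|f\|_*$. ∎

## III. Approximate eigenstates from the new transform

### A. Half-scarred states

Let $\mu_{1/2}=\frac12\delta_O+\frac12\mathrm{Leb}$.

**Theorem 2.** *There are absolute constants $c_0,C>0$ with the following property. For large $K$, each integer $1\le r\le c_0K$ and each parity, there is an orthonormal family of at least $4^r/(2rK)$ vectors of that parity, each of width at most $C/(rK)$. If $r=r(K)$, every limit measure $\mu$ of a sequence chosen from these families satisfies*
$$\|\mu-\mu_{1/2}\|_{\rm TV}\le C\limsup_{K\to\infty}\Big(\frac1r+\sqrt{\frac rK}\Big).$$

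Two choices of $r$ are of particular interest.

- If $r\to\infty$ and $r=o(K)$, the limit is exactly $\mu_{1/2}$. For instance, $r=\lfloor K/\log K\rfloor$ gives width $O(\log\log N/\log^2N)$.
- If $r=\lfloor\eta K\rfloor$ with $\eta$ small and fixed, there are at least $N^\eta$ states of width $O(1/(\eta\log^2N))$. Their limits are within $C\sqrt\eta$ of $\mu_{1/2}$.

As in [8], the packet spends half of each period near the orbit and half spread over the torus. Theorem 1 lets us use about $r$ periods, although the propagator is not periodic.

Fix a parity $\varepsilon=\pm1$ and an integer $L=L(K)$ with $\log_2K\le L<m/4$. Define
$$\mathcal L=(1+\varepsilon R)JV_{m-3L},\qquad\mathcal E=(1+\varepsilon R)\Gamma JV_{m-3L}.$$

**Lemma 5.** *Every sequence of unit vectors in $\mathcal L$ has limit measure $\delta_O$. Every such sequence in $\mathcal E$ has limit measure $\mathrm{Leb}$. Matrix elements of each $e(kq)e(k'p)$ between unit vectors of $\mathcal L$ and $\mathcal E$ tend to zero.*

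*Proof.* Put $\Delta=3L$ and let $f\in V_{m-\Delta}$ be a unit vector. The packet $Jf$ is supported within $2^{-\Delta}$ of $q=\frac13$, and $f_n$ is constant on blocks of $2^\Delta$ sites. So, up to $O(2^{-\Delta/2})$, it is an eigenvector of $e(q)$ and $e(p)$ with eigenvalues $e(\frac13)$ and $e(\frac23)$. Parity supplies the other point of $O$, and the first claim follows.

Now let $v=\Gamma Jf$. At most $N2^{-\Delta}$ of the $f_n$ are nonzero, so $|v(x)|\le N^{-1/2}\sum|f_n|\le2^{-\Delta/2}$. The operator $e(k'p)$ multiplies $E(P_n)$ by $e(k'P_n)$, except at $|k'|$ boundary sites. By the same pointwise bound, those sites contribute $o(1)$. Also $e(kq)E(P)=E(P+k/N)$.

For fixed $k\ne0$ and large $K$, (1) shows that the shifted plane waves are orthogonal to all those in $v$. For $k=0$ and fixed $k'\ne0$ we obtain $\sum|f_n|^2e(k'P_n)=0$, because changing the last $\Delta$ digits of $n$ moves $P_n$ through a full coset of $2^{-\Delta}\mathbb Z$ modulo 1. Thus $v$ equidistributes, and so does $Rv$.

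The vector $Rv$ is a combination of the $E(-P_{n'})$, and
$$|\langle E(-P_{n'}),E(P_n+k/N)\rangle|\le\frac1{2N\,d(P_n+P_{n'}+k/N)} .$$
By (1), $N(P_n+P_{n'})\in2^\Delta(\mathbb Z\pm\frac23)$. Schur's test bounds this matrix by $O(K2^{-\Delta})=o(1)$. The cross terms between $v$ and $Rv$ therefore vanish, which proves the second claim.

Finally, take unit vectors $u\in\mathcal L$ and $v\in\mathcal E$. The vector $u'=e(kq)e(k'p)u$ satisfies $e(3q)u'=u'+o(1)$. With $\chi=H^{-1}\sum_{h=0}^{H-1}e(3hq)$ we get $|\langle v,u'\rangle|\le\|\chi^*v\|+o(1)=H^{-1/2}+o(1)$. Now let $H\to\infty$. ∎

*Proof of Theorem 2.* Let $T=rK$ and $L=\lceil C_1(r+\log_2K)\rceil$. Take any unit vector $f\in V_r$, and put $\phi=2^{-1/2}(1+\varepsilon R)Jf$. This is a unit vector, since $Jf$ is supported in the left half.

*Locating $B^t\phi$.* Call $t$ *regular* if $t=jK+\tau$ with $|\tau|\le m-4L$. At most $8L$ of any $K$ consecutive times are irregular. Let $t$ be regular with $|t|\le2T$, and put $k=\lfloor j/2\rfloor$, so that $|k|\le r$.

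Apply Theorem 1 for time $2Kk$, and replace $M^kf$ by $h=\Pi_LM^kf$. Then apply Lemma 2 to $h$, noting that $D^\tau h\in V_{m-3L}$. This places $B^t\phi$ near $\mathcal L$ if $j$ is even, and near $\mathcal E$ if $j$ is odd. The distance is at most
$$C^r\big(N^{-1/64}+2^{-L/4}\big)+CK2^{-L/2}.$$
Choose $C_1$ large and then $c_0$ small. For large $K$ this distance is at most $1/K$, and $4L<m$.

For $|t|\le2T$ write $B^t\phi=u_t+v_t+z_t$ as follows. If $t$ is regular with $j$ even, $u_t$ is the projection of $B^t\phi$ onto $\mathcal L$. If $t$ is regular with $j$ odd, $v_t$ is its projection onto $\mathcal E$. In all other cases these two vectors are zero. Then $\|z_t\|\le1/K$ at regular times, $\|z_t\|\le1$ always, and
$$\|v_t-B^Ku_{t-K}\|\le2/K\tag{4}$$
whenever both terms are defined.

*Filtering in energy.* Let $\omega(t)=\max(0,1-|t|/T)$ and $\hat y(\theta)=\sum_t\omega(t)e^{-i\theta t}y_t$. Put
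$$\psi_\theta=\sum_t\omega(t)e^{-i\theta t}B^t\phi=\hat u+\hat v+\hat z .$$
Denote the average over $\theta$ by $\mathbb E$. Parseval's identity gives
$$\mathbb E\|\psi_\theta\|^2=\sum_t\omega(t)^2\ge\tfrac23T,\qquad\mathbb E\|(B-e^{i\theta})\psi_\theta\|^2=\sum_t\big(\omega(t)-\omega(t-1)\big)^2=\frac2T,$$
$$\mathbb E\|\hat z\|^2\le\frac{CTL}K,\qquad\mathbb E\|\hat v-e^{-iK\theta}B^K\hat u\|^2\le\frac{CT}{r^2}.$$
The last bound uses (4) and $|\omega(t)-\omega(t-K)|\le1/r$. Consequently there is a $\theta$ with $\psi_\theta\ne0$ and
$$T^2\|(B-e^{i\theta})\psi_\theta\|^2+\frac KL\|\hat z\|^2+r^2\big(\|\hat v\|-\|\hat u\|\big)^2\le C\|\psi_\theta\|^2 .$$

Divide all the vectors by $\|\psi_\theta\|$. The width is now at most $C/T$. Since $\hat u\in\mathcal L$ and $\hat v\in\mathcal E$, Lemma 5 makes them asymptotically orthogonal. So each has squared norm $\frac12+O(1/r+\sqrt{L/K})+o(1)$, and $L/K\le Cr/K+o(1)$.

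Lemma 5 identifies the limit measures of $\hat u+\hat v$. Adding $\hat z$ changes them by at most $C\limsup\|\hat z\|$ in total variation. Here we use the standard fact that the quantization of a fixed trigonometric polynomial $a$ has norm at most $\sup|a|+o(1)$.

*Counting.* Suppose $n<4^r/(2T)$ orthonormal vectors $\psi_i$ have been found. The conditions $\langle\psi_i,B^t\phi\rangle=0$ for $|t|<T$ are fewer than $\dim V_r$ linear conditions on $f$. Choose a unit vector $f$ satisfying them. The construction then yields a further vector orthogonal to all the $\psi_i$. ∎

### B. The weight one half cannot be exceeded

The next result applies to every sequence of exact eigenstates, as well as to the states of Theorem 2 with $r\to\infty$. It parallels the bounds for cat maps [15] and for the Walsh model [9].

**Theorem 3.** *Let $N=2^K$, and let $\mu$ be a limit measure of unit vectors of width $o(1/K)$. The periodic points of the classical map other than the corner $(0,0)$ have total $\mu$-weight at most $\frac12$.*

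*Proof.* We first derive a form of the Egorov theorem of [6]. Let $a,b$ be smooth 1-periodic functions vanishing near $\mathbb Z$. Constants may now depend on $a$ and $b$. Let $q',p'$ be position and momentum in dimension $N/2$.

For $j\ge1$ we have $a(2^jq)=1\otimes a(2^{j-1}q')$. The range of this operator is supported at least $cN2^{-j}$ sites away from the cuts at $q=0$ and $q=\frac12$, for some $c>0$. On that range, translations by fewer sites agree in the full space and in the two halves. Expanding $b$ in a Fourier series gives, for $h\ge0$,
$$b(2^hp)\,a(2^jq)=1\otimes b(2^hp')\,a(2^{j-1}q')+O(2^{j+h}/N)\tag{5}$$
in operator norm.

Conjugating by $1\otimes G_{N/2}$ turns the main term into $1\otimes b(2^hq')\,a(-2^{j-1}p')$. Apply the adjoint of (5), with the roles of $a$ and $b$ exchanged, and then conjugate by $G^{-1}$. The result is
$$B\,b(2^hp)\,a(2^jq)\,B^{-1}=b(2^{h+1}p)\,a(2^{j-1}q)+O(2^{j+h}/N).$$
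Write $\langle\cdot\rangle$ for expectation in our states. Iterating, and using the bound on the width, we obtain
$$\langle b(p)\,a(2^jq)\rangle=\langle b(2^jp)\,a(q)\rangle+o(1)\qquad(1\le j\le K/2).\tag{6}$$

Suppose also that $0\le a,b\le1$. The two factors in each product commute up to $O(2^j/N)$. Positive contractions $X,Y$ that commute asymptotically satisfy $\operatorname{Re}\langle XY\rangle\le\langle X\rangle+o(1)$. Thus (6), and the same identity with $a$ and $b$ exchanged, give
$$\langle a(2^jq)\rangle\le\langle a(q)\rangle+\langle1-b(p)\rangle+o(1),\qquad\langle a(2^hp)\rangle\le\langle a(p)\rangle+\langle1-b(q)\rangle+o(1)\tag{7}$$
for $1\le j,h\le K/2$.

Fix an odd integer $s$, and let $\gamma$ be the $\mu$-weight of the points with both coordinates in $s^{-1}\mathbb Z\setminus\mathbb Z$. Fix $\ell\ge2$ and choose $j,h\le K/2$ with $j+h=K-\ell$. Let $Q_1$ and $Q_2$ be the spectral projectors onto $d(s2^jq)<2^{-\ell}$ and $d(s2^hp)<2^{-\ell}$.

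Choose $a$ to vanish near $s^{-1}\mathbb Z$ and to equal 1 wherever $d(st)\ge2^{-\ell}$. Then $Q_1\ge1-a(2^jq)$ and $Q_2\ge1-a(2^hp)$. Use (7), and after taking $K\to\infty$ let $b$ increase to the indicator of $\mathbb R\setminus\mathbb Z$. This gives
$$\liminf\langle Q_1\rangle\ge\gamma+\mu(q\in\mathbb Z)-\mu(p\in\mathbb Z),\qquad\liminf\langle Q_2\rangle\ge\gamma+\mu(p\in\mathbb Z)-\mu(q\in\mathbb Z).$$
The contributions of the discontinuities cancel in the sum, so $\liminf\langle Q_1+Q_2\rangle\ge2\gamma$.

On the other hand, $e(s2^jq)$ and $e(s2^hp)$ commute up to $e(s^2/2^\ell)$, a primitive $2^\ell$-th root of unity. The Hilbert space therefore splits into blocks of dimension $2^\ell$ on which they are multiples of the clock and shift matrices. In each block their eigenbases have overlaps of modulus $2^{-\ell/2}$, and each $Q_i$ has rank at most 2. Hence
$$\|Q_1+Q_2\|\le1+\|Q_1Q_2\|\le1+2^{1-\ell/2}.$$
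Letting $\ell\to\infty$ gives $\gamma\le\frac12$. Any finite set of periodic points other than the corner is counted in $\gamma$ for some odd $s$, and the theorem follows. ∎

In conclusion, the transform $M=F^{-1}W$ governs packets on the period-2 orbit for times of order $\log^2N$. It yields approximate eigenstates with proven widths and proven non-uniform limits, and the largest weight that states of width $o(1/\log N)$ can place on that orbit is exactly $\frac12$. In particular, the analogue of the conjecture of [10] fails for this map at $N=2^K$.

These states span a vanishing fraction of the Hilbert space, and our unoptimized constants say little at sizes such as $N=512$. The proposal of [1] that the exact Thue-Morse eigenstate has a multifractal limit remains open. Theorem 3 shows that any limit of that state has at most half its weight on periodic orbits away from the corner. We have also not determined the spectrum of $M$, which is the natural next step towards longer times.
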